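\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Phase Transition in a Quantum Crystal with Asymmetric Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum anharmonic oscillators on $\mathbb{Z}^d$, $d\geq 3$, with a nearest neighbor interaction and an arbitrary continuous superquadratic potential are considered. We give a short proof of the theorem of Kargol and Kozitsky that, for large mass and strong interaction, the polarization is a discontinuous function of the external field. The argument covers every mass and gives an arbitrarily large jump. It works with partition functions of finite classical systems, and its tools are the Feynman--Kac formula, Jensen's inequality, and one infrared estimate, which is proved in full.
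\end{abstract}

\section{Introduction and Setup}

When a phase transition breaks no symmetry, one does not know in advance at which value of the external field to look for it. For classical lattice systems, Fr\"ohlich, Simon and Spencer overcame this obstacle by means of infrared estimates, see Theorem 3.5 in \cite{FSS}. Such estimates were extended to quantum spins in \cite{DLS}, and to crystals of quantum oscillators with even potentials in \cite{DLP,PK}. Potentials without symmetry were treated by Kargol and Kozitsky \cite{KK}, see also \cite{KKK} and the survey \cite{AKKR}. They showed that for $d\geq3$ the polarization has a jump once the mass and the interaction intensity are both large.

The proof in \cite{KK} has four parts. The GKS inequality and a tightness argument locate a field at which the polarization would have to vanish. The Garsia--Rodemich--Rumsey lemma leads to a lower bound for the mean square displacement. The Bruch--Falk inequality transfers this bound to the Duhamel function, to which the infrared estimate applies. Finally, the jump is deduced from the nonergodicity of an infinite-volume Gibbs state.

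In this letter, only the infrared estimate is kept. We use it on a space-time torus, where it controls thermal and quantum fluctuations together. The main observation is that these fluctuations need only be bounded, not small. Indeed, a Brownian loop can be translated at no cost in kinetic energy, so a strong interaction makes the mean square displacement as large as we wish, \emph{at all fields simultaneously}. Consequently, the polarization never takes values in a certain interval around zero. Since it changes sign, it jumps. No correlation inequalities, H\"older estimates for paths, or infinite-volume states are needed.

Let $\Lambda=(-L,L]^d\cap\mathbb{Z}^d$, $L\geq2$, be regarded as a torus. It has $N=(2L)^d$ sites and $dN$ edges $\{\ell,\ell'\}$. The periodic local Hamiltonian is the operator in $L^2(\mathbb{R}^\Lambda)$ given by
\begin{equation}\label{H}
H_\Lambda=-\frac{1}{2m}\Delta+W(q),\qquad
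W(q)=\sum_{\ell}\bigl[U(q_\ell)-hq_\ell\bigr]-J\sum_{\{\ell,\ell'\}}q_\ell q_{\ell'} .
\end{equation}
Here $m>0$ is the mass, $J\geq0$ is the interaction intensity, and $h\in\mathbb{R}$ is the external field. Our only assumption on the potential is that
\begin{equation}\label{U}
U \text{ is continuous and } U(s)/s^2\to+\infty \text{ as } |s|\to\infty .
\end{equation}
This covers the potentials of \cite{KK}, which are $U(s)=as^2/2+V_0(s)$ with $a>0$ and a continuous $V_0(s)\geq A_V|s|^{2r}+B_V$, where $r>1$ and $A_V>0$. The inverse temperature is taken to be one; any other value can be absorbed into $m$, $J$, $h$ and $U$. The partition function and the local pressure are
\[
Z_\Lambda(J,h)=(2\pi/m)^{N/2}\,{\rm trace}\,e^{-H_\Lambda},\qquad
p_\Lambda(J,h)=N^{-1}\log Z_\Lambda(J,h),
\]
where the prefactor is only a convenient normalization. The function $p_\Lambda(J,\cdot)$ is smooth and convex, and its derivative is the local polarization
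\[
M_\Lambda(J,h)={\rm trace}\,(q_\ell e^{-H_\Lambda})/{\rm trace}\,e^{-H_\Lambda}.
\]
The global polarization is $M(J,h)=\lim_{L\to\infty}M_\Lambda(J,h)$, defined wherever this limit exists. It is nondecreasing in $h$. The following fact is standard, see \cite{KP}; a short proof is included in Section \ref{comments}.

\begin{proposition}\label{limit}
The limit $p(J,h)=\lim_{L\to\infty}p_\Lambda(J,h)$ exists, is finite, and is convex in $h$. For each $J$, it is differentiable in $h$ outside an at most countable set, and $M=\partial p/\partial h$ at the points of differentiability.
\end{proposition}

\begin{definition}
A first order phase transition occurs at $(J,h_*)$ if $M(J,\cdot)$ has a jump at $h_*$.
\end{definition}

\begin{theorem}\label{main}
Let $d\geq3$, and let $m_*>0$ and $\mu>0$ be arbitrary. There exists $J_*>0$ such that, for all $m\geq m_*$ and $J\geq J_*$, one can find $h_*\in\mathbb{R}$ with
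\[
M(J,h)\leq-\mu\quad\text{for } h<h_*,\qquad
M(J,h)\geq\mu\quad\text{for } h>h_*,
\]
whenever $M(J,h)$ is defined. In particular, a first order phase transition occurs at $(J,h_*)$.
\end{theorem}

In \cite{KK}, the global polarization is the common limit of the periodic and the non-periodic local polarizations, so it equals our $M$ wherever it is defined. Hence Theorem \ref{main} contains Theorem 1.4 of \cite{KK}, including the independence of $J_*$ from $m\geq m_*$. In addition, $m_*$ need not be large.

\section{Proof of the Theorem}

We first pass to a classical model and state two lemmas about it, which are proved in Section \ref{proofs}.

Let $B=(B_\ell)_{\ell\in\Lambda}$ be independent standard Brownian bridges on $[0,1]$. For $x\in\mathbb{R}^\Lambda$, put $\omega(\tau)=x+B(\tau)/\sqrt m$. The Feynman--Kac formula for the trace, valid for continuous $W$ bounded from below (see Sections 6 and 9 of \cite{Simon}), reads
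\[
Z_\Lambda(J,h)=\int_{\mathbb{R}^\Lambda}\mathbb{E}\exp\Bigl[-\int_0^1W(\omega(\tau))\,{\rm d}\tau\Bigr]{\rm d}x .
\]
For even $n\geq4$, we replace the time integral by a Riemann sum:
\begin{equation}\label{Zn}
Z_n(J,h)=\int_{\mathbb{R}^\Lambda}\mathbb{E}\exp\Bigl[-\frac1n\sum_{j=0}^{n-1}W(\omega(j/n))\Bigr]{\rm d}x .
\end{equation}
By (\ref{U}), $W(q)\geq|q|-C$ with some $C=C(\Lambda,J,h)$. The integrand in (\ref{Zn}) is therefore at most $\exp(C-|x|+\max_\tau|B(\tau)|/\sqrt m)$, which is integrable. By dominated convergence,
\begin{equation}\label{conv}
Z_n(J,h)\to Z_\Lambda(J,h)\quad\text{as } n\to\infty .
\end{equation}

The variables $\phi_z=\omega_\ell(j/n)$ are indexed by the sites $z=(\ell,j)$ of the torus $\mathbb{T}=\Lambda\times(\mathbb{Z}/n\mathbb{Z})$. Give the spatial edges of $\mathbb{T}$ the weight $w_{zz'}=J/n$ and the temporal ones the weight $w_{zz'}=mn$. Define a symmetric matrix $Q$ and a measure $\rho$ on $\mathbb{R}$ by
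\[
(\phi,Q\phi)=\sum_{\{z,z'\}}w_{zz'}(\phi_z-\phi_{z'})^2,\qquad
\rho({\rm d}s)=e^{-[U(s)-dJs^2-hs]/n}\,{\rm d}s .
\]
By (\ref{U}), $\rho$ is finite and has all exponential moments. Inserting in (\ref{Zn}) the Gaussian density of the bridges, and writing $-2uv=(u-v)^2-u^2-v^2$ on each spatial edge, we get
\begin{equation}\label{classical}
Z_n(J,h)=c^N\int_{\mathbb{R}^{\mathbb{T}}}e^{-(\phi,Q\phi)/2}\prod_{z\in\mathbb{T}}\rho({\rm d}\phi_z),
\end{equation}
where $c$ depends only on $m$ and $n$. Let $\langle\cdot\rangle$ denote the expectation in the corresponding probability measure, which is translation invariant, and set
\[
S=\frac1{nN}\sum_{z\in\mathbb{T}}\phi_z,\qquad \sigma=\langle\phi_z^2\rangle^{1/2}.
\]

\begin{lemma}\label{lower}
For all $m_*>0$ and $b>0$, there exists $K=K(m_*,b,U)$ such that, for all $m\geq m_*$, $J\geq0$, $h$, $\Lambda$ and $n$,
\[
Z_n(J,h)/Z_n(0,0)\geq\exp\bigl[N(dJb^2+|h|b-K)\bigr].
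\]
\end{lemma}

\begin{lemma}\label{infrared}
For $d\geq3$, there exists $I_d>0$, depending only on $d$, such that, for all $m>0$, $J>0$, $h$, $\Lambda$ and $n$,
\[
\sigma^2\leq\langle S^2\rangle+I_d/J+1/m .
\]
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}:}
Choose $b>0$ so that $b^2=\mu^2+1+I_d+1/m_*$. Take $K$ from Lemma \ref{lower}, and put $J_*=\max\{1,K\}$. Let $m\geq m_*$, $J\geq J_*$, and let $h$ be arbitrary. The torus $\mathbb{T}$ has $dnN$ spatial edges, and $\langle\phi_z\phi_{z'}\rangle\leq\sigma^2$, $|\langle S\rangle|\leq\sigma$. Thus, by Jensen's inequality,
\[
\frac{Z_n(0,0)}{Z_n(J,h)}
=\Bigl\langle\exp\Bigl[-\frac Jn\sum_{\{z,z'\}\ {\rm spatial}}\phi_z\phi_{z'}-hNS\Bigr]\Bigr\rangle
\geq e^{-N(dJ\sigma^2+|h|\sigma)} .
\]
Together with Lemma \ref{lower}, this gives
\[
dJ(b^2-\sigma^2)+|h|(b-\sigma)\leq K .
\]
If $\sigma\leq b$, the second term is nonnegative and can be dropped. So in either case $\sigma^2\geq b^2-1$, and Lemma \ref{infrared} yields $\langle S^2\rangle\geq\mu^2$.

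It follows that $\langle S^{2k}\rangle\geq\mu^{2k}$ for all $k\in\mathbb{N}$. Hence, for $t>0$,
\[
\frac{Z_n(J,h+t)+Z_n(J,h-t)}{Z_n(J,h)}=2\langle\cosh(tNS)\rangle\geq2\cosh(tN\mu)\geq e^{tN\mu}.
\]
Let $n\to\infty$, take logarithms, divide by $N$, and let $L\to\infty$. The result is
\[
\max\{p(J,h+t),\,p(J,h-t)\}\geq p(J,h)+\mu t .
\]
Letting $t\downarrow0$, we conclude that $|M(J,h)|\geq\mu$ at every point of differentiability of $p(J,\cdot)$.

By Lemma \ref{lower} and (\ref{conv}), $p(J,h)\geq p(0,0)+|h|b-K$. So the convex function $p(J,\cdot)$ attains its minimum at some $h_*$. Its derivative is nonpositive to the left of $h_*$ and nonnegative to the right. This proves the asserted bounds at the points of differentiability. These points are dense and $M(J,\cdot)$ is monotone, so the bounds hold wherever $M$ is defined. $\blacksquare$

\section{Comments and Proof of the Lemmas}\label{proofs}

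\subsection{Comments on the Method and on Proposition \ref{limit}}\label{comments}

The plan of setting a lower bound for the pressure against an infrared estimate is that of \cite{FSS} and \cite{KK}. Lemma \ref{lower} takes the place of Lemmas 2.7 and 2.8 in \cite{KK}. Lemma \ref{infrared} is the classical estimate of \cite{FSS} with anisotropic couplings, and we prove it by the usual extremal argument, see \cite{DLS,FILS,Biskup}. A space-time infrared estimate was used for the quantum Ising model in \cite{Bj}. The step from $\langle S^2\rangle\geq\mu^2$ to the pressure is a form of an argument of Griffiths \cite{Gr}, see also \cite{DLS}. Jumps were deduced from forbidden values of the magnetization in \cite{BC}.

Proposition \ref{limit} follows from a familiar transfer operator argument. Allow $\Lambda$ to have different sides $2L_1,\dots,2L_d\geq4$, and cut $\mathbb{T}$ into layers orthogonal to the $i$-th spatial axis. By (\ref{classical}), $Z_n=c^N\,{\rm trace}\,T^{2L_i}$. Here $T$ is the operator with kernel $\exp(-J|u-v|^2/2n)$ in the $L^2$ space of the finite Gibbs weight of one layer. It is self-adjoint, Hilbert--Schmidt, and independent of $L_i$. The quantity $({\rm trace}\,T^{2L_i})^{1/2L_i}$ is the $\ell^{2L_i}$ norm of its eigenvalues, so $Z_n^{1/N}$ is nonincreasing in each $L_i$. By (\ref{conv}), $p_\Lambda(J,h)$ is nonincreasing in $L$. By Lemma \ref{lower}, it is at least $p_\Lambda(0,0)-K$, which does not depend on $\Lambda$. Thus $p$ exists and is finite. The other assertions hold for any finite pointwise limit of differentiable convex functions.

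\subsection{Proof of Lemma \ref{lower}}

Let $\kappa>0$ be the probability that $\max_\tau|B_\ell(\tau)|\leq\sqrt{m_*}$ for a single bridge. Suppose that $h\geq0$. In (\ref{Zn}), keep only $x\in[b+1,b+2]^\Lambda$ and the event, of probability $\kappa^N$, that all the bridges obey this bound. Since $m\geq m_*$, all $\omega_\ell(\tau)$ then lie in $[b,b+3]$. With $U_b=\max_{|s|\leq b+3}U(s)$, we obtain
\[
Z_n(J,h)\geq\kappa^N\exp\bigl[N(dJb^2+|h|b-U_b)\bigr].
\]
For $h<0$, the same follows by keeping $x\in[-b-2,-b-1]^\Lambda$. On the other hand, the convexity of the exponential and the translation invariance of ${\rm d}x$ give the Golden--Thompson--Symanzik bound
\[
Z_n(0,0)\leq\frac1n\sum_{j=0}^{n-1}\mathbb{E}\int_{\mathbb{R}^\Lambda}\prod_\ell e^{-U(\omega_\ell(j/n))}\,{\rm d}x
=\Bigl(\int_{\mathbb{R}}e^{-U(s)}{\rm d}s\Bigr)^N .
\]
So one can take $K=U_b-\log\kappa+\log\int e^{-U(s)}{\rm d}s$. $\blacksquare$

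\subsection{Proof of Lemma \ref{infrared}}

For $g\in\mathbb{R}^{\mathbb{T}}$, set
\[
F(g)=\int e^{-(\phi+g,\,Q(\phi+g))/2}\prod_{z\in\mathbb{T}}\rho({\rm d}\phi_z).
\]
We first show that $F(g)\leq F(0)$. The function $F$ is positive, continuous, and unchanged when a constant is added to $g$. By dominated convergence, it tends to zero as $g\to\infty$ orthogonally to the constants. Hence it has maximizers. Choose a maximizer $g$ with the smallest number $\nu(g)$ of edges $\{z,z'\}$ on which $g_z\neq g_{z'}$, and suppose that there is such an edge.

Let $\theta$ be the reflection of $\mathbb{T}$ in the hyperplane bisecting this edge. As all sides of $\mathbb{T}$ are even, $\theta$ exchanges two halves $\mathbb{T}_\pm$. The edges joining the halves are of the form $\{z,\theta z\}$ with $z\in\mathbb{T}_+$, and they have a common weight $w$. Let $g^\pm$ be the $\theta$-invariant function equal to $g$ on $\mathbb{T}_\pm$. On each joining edge, write
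\[
e^{-w(u-v)^2/2}=\int_{\mathbb{R}}e^{i\xi u}\,\overline{e^{i\xi v}}\,\gamma({\rm d}\xi),
\]
where $\gamma$ is the centered Gaussian measure of variance $w$, and where $u$, $v$ are the values of $\phi+g$ at $z$, $\theta z$. For fixed values of the variables $\xi$, the integrals over the two halves factorize. With $\Gamma$ denoting the product of the measures $\gamma$, this gives
\[
F(g)=\int G_+\overline{G_-}\,{\rm d}\Gamma,\qquad F(g^\pm)=\int|G_\pm|^2\,{\rm d}\Gamma,
\]
where $G_\pm$ is the integral over the variables $\phi_z$, $z\in\mathbb{T}_\pm$. By the Cauchy--Schwarz inequality, $F(g)^2\leq F(g^+)F(g^-)$, so both $g^\pm$ are maximizers. But no joining edge is counted in $\nu(g^\pm)$, whence $\nu(g^+)+\nu(g^-)<2\nu(g)$. This contradicts the choice of $g$. Thus this maximizer is constant, and the maximum of $F$ is $F(0)$.

In other words, $\langle e^{-(\phi,Qg)}\rangle\leq e^{(g,Qg)/2}$ for all $g$. Let $f$ be a real unit eigenvector of $Q$ with an eigenvalue $\lambda>0$. Averaging over $g=\pm tf$ and using $\cosh u\geq1+u^2/2$, we get
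\[
1+\tfrac12t^2\lambda^2\langle(\phi,f)^2\rangle\leq e^{t^2\lambda/2}.
\]
As $t\to0$, this becomes $\langle(\phi,f)^2\rangle\leq1/\lambda$.

The eigenvalues of $Q$ are indexed by $k\in\Lambda$ and integers $j\in(-n/2,n/2]$, and
\[
n\lambda_{k,j}=4J\sum_{i=1}^d\sin^2\frac{\pi k_i}{2L}+4mn^2\sin^2\frac{\pi j}{n}
\geq\frac{4J|k|^2}{L^2}+16mj^2 .
\]
Now expand $nN\sigma^2=\langle(\phi,\phi)\rangle$ in a real orthonormal eigenbasis. The constant eigenvector contributes $nN\langle S^2\rangle$. Separating the other terms into those with $j=0$ and those with $j\neq0$, we arrive at
\[
\sigma^2-\langle S^2\rangle\leq\frac1N\sum_{(k,j)\neq0}\frac1{n\lambda_{k,j}}
\leq\frac{L^2}{4JN}\sum_{k\in\Lambda\setminus\{0\}}\frac1{|k|^2}+\frac1{16m}\sum_{j\neq0}\frac1{j^2}.
\]
The last term is at most $\pi^2/(48m)<1/m$. For $d\geq3$, the sum over $k$ is at most $C_d\sum_{r=1}^Lr^{d-3}\leq C_dL^{d-2}$, with $C_d$ depending only on $d$. Since $N=(2L)^d$, the lemma holds with $I_d=2^{-d-2}C_d$. $\blacksquare$

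\end{document}
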